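\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dball}{B^\circ}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pair}[2]{\langle{#1}|{#2}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Busemann points of finite-dimensional normed spaces]
{Short proofs of Walsh's theorems on the Busemann points of
finite-dimensional normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walsh described the Busemann points of every finite-dimensional normed space,
and showed that they fill the horofunction boundary exactly when limits of
extreme sets of the dual ball are again extreme. We give short proofs of both
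results, for symmetric and non-symmetric norms alike. The first comes from a
single exchange of an infimum and a maximum, the second from the nearest-point
projection onto the dual ball.
\end{abstract}

\maketitle

\section{Introduction}

Gromov~\cite{gromov} compactifies a proper metric space $(X,d)$ with base point
$b$ by identifying each $z\in X$ with the function
$\phi_z:=d(\cdot,z)-d(b,z)$ and taking the closure under locally uniform
convergence. The functions added in this process are the \emph{horofunctions}.
Rieffel~\cite{rieffel} singled out those that can be reached along nearly
straight paths. Given an unbounded set $T\subset[0,\infty)$ with $0\in T$, he
calls $\gamma:T\to X$ an \emph{almost-geodesic} if, for each $\epsilon>0$, all
sufficiently large $s\le t$ in $T$ satisfy
\begin{equation}
\label{eq:almost}
\big|d(\gamma(0),\gamma(s))+d(\gamma(s),\gamma(t))-t\big|<\epsilon.
\end{equation}
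A \emph{Busemann point} is the limit of $\phi_{\gamma(t)}$, as $t\to\infty$,
for some almost-geodesic~$\gamma$.

Rieffel asked whether a finite-dimensional normed space can have any other
horofunctions. Walsh~\cite{walsh} showed that it can, and settled the matter
completely with the two theorems below. The purpose of this note is to prove
them more simply.

Let $(V,\|\cdot\|)$ be a finite-dimensional real normed space, with
$d(x,z):=\|z-x\|$ and base point $0$. We do not assume that $\|-x\|=\|x\|$.
With the sign convention of~\cite{walsh}, the dual unit ball is
\[
\dball:=\{y\in V^*\mid \pair{y}{x}\ge-1\text{ whenever }\|x\|\le1\}.
\]
An \emph{extreme set} of $\dball$ is a non-empty convex subset that contains
each segment of $\dball$ whose relative interior it meets. It is \emph{proper}
if it differs from $\dball$. To an extreme set $E$ and a point $p\in V$ we
attach the function
\[
f_{E,p}:=I_E+\pair{\cdot}{p}-\inf_{y\in E}\pair{y}{p}
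\]
on $V^*$, where $I_E$ equals $0$ on $E$ and $+\infty$ off $E$. A star on a
function denotes its Legendre--Fenchel transform.

\begin{theorem}[Walsh]
\label{thm:one}
The Busemann points of $V$ are exactly the functions $f^*_{E,p}$, where $E$
ranges over the proper extreme sets of $\dball$ and $p$ over $V$.
\end{theorem}

\begin{theorem}[Walsh]
\label{thm:two}
Every horofunction of $V$ is a Busemann point if and only if the extreme sets
of $\dball$ form a closed family in the Painlev\'e--Kuratowski topology.
\end{theorem}

We obtain both inclusions of Theorem~\ref{thm:one} at once. Being a Busemann
point is a condition on finite subsets of $V$, and the minimax theorem turns
this condition into the statement that the transform is affine on $\dball$.
For Theorem~\ref{thm:two}, a nearest-point projection shows that each
subgradient of a horofunction lies in a limit of extreme sets on which the
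transform is affine. It is enough to apply this to one well-chosen subgradient.
Only textbook convexity is used, and no earlier result on horofunctions.

In~\cite{walsh}, the two inclusions of Theorem~\ref{thm:one} have separate
proofs. One rests on the theorem of Akian, Gaubert and Walsh~\cite{agw} that
characterises Busemann points by min-plus extremality. The other is an
induction along a chain of exposed faces. In extending the result to infinite
dimension, Walsh~\cite[Theorem~3.2]{walsh-infinite} kept the first argument and
replaced the second by a monotone approximation theorem for semicontinuous
affine functions, together with a version of Dini's theorem. The only proof of
Theorem~\ref{thm:two} known to us is the original one, which uses epigraph
convergence and a descent through extreme sets of decreasing dimension to
obtain uniform Lipschitz bounds. None of these steps is needed here. Direct
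treatments of special norms can be found in~\cite{kmn,cks} for the polyhedral
case and in~\cite{gutierrez} for~$\ell_p$.

We have borrowed the following ideas. The use of the transform, and the
observation recorded in Lemma~\ref{lem:affine}, come from~\cite{walsh}.
Lemma~\ref{lem:metric} is a variant of the characterisation of Busemann points
by vanishing detour cost~\cite{agw}, and its proof is close to the one
in~\cite[Section~2]{walsh-infinite}. Lemma~\ref{lem:projection} is in essence
an instance of Attouch's theorem on the convergence of
subdifferentials~\cite{attouch}, which we prove directly by the resolvent
device of Minty~\cite{minty} and Moreau~\cite{moreau}.

\section{Preliminaries}

We write $f^*(y):=\sup_x(\pair{y}{x}-f(x))$, and $\dom f$ for the set where $f$
is finite. For a convex function $h:V\to\R$, the set $\partial h(p)$ of
\emph{subgradients} at $p$ consists of those $y\in V^*$ for which
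\[
h(x)\ge h(p)+\pair{y}{x-p}\qquad\text{for all $x\in V$},
\]
or equivalently $h^*(y)=\pair{y}{p}-h(p)$. We use five standard facts.

\begin{enumerate}
\item[(F1)] If $f$ is proper, convex and lower semicontinuous, then so is
$f^*$, and $f^{**}=f$ \cite[Theorem~12.2]{rockafellar}.

\item[(F2)] If $h:V\to\R$ is convex, then the relative interior of $\dom h^*$
is non-empty, and each of its points is a subgradient of $h$ somewhere
\cite[Theorems~6.2, 23.4 and~23.5]{rockafellar}.

\item[(F3)] An extreme set of $\dball$ contains every convex subset of $\dball$
whose relative interior it meets. In particular, it is closed
\cite[Theorem~18.1 and Corollary~18.1.1]{rockafellar}.

\item[(F4)] On the non-empty closed convex subsets of $\dball$, the
Painlev\'e--Kuratowski topology is that of the Hausdorff metric, and it is
compact \cite[Section~1.8]{schneider}.

\item[(F5)] (Minimax.) Let $Y$ be a non-empty compact convex set in a
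finite-dimensional space, and let $F:V\times Y\to\R$ be continuous, convex in
the first variable and affine in the second. Then
$\inf_z\max_yF(z,y)=\sup_y\inf_zF(z,y)$
\cite[Corollary~37.3.2]{rockafellar}.\footnote{This needs only separation. Let
$m$ be the left side, which we may suppose finite. If no $y$ satisfies
$F(\cdot,y)\ge m$, then by compactness there are $z_1,\dots,z_k$ such that the
compact convex set $\{(F(z_j,y))_j\mid y\in Y\}$ misses $[m,\infty)^k$.
Separating these sets gives weights $\mu_j\ge0$ of sum $1$ with
$\max_yF(\sum\mu_jz_j,y)\le\max_y\sum\mu_jF(z_j,y)<m$, which is absurd.}
\end{enumerate}

The norm is recovered from the dual ball by
\begin{equation}
\label{eq:norm}
\|z-x\|=\max_{y\in\dball}\pair{y}{x-z}.
\end{equation}
Let $\cD$ be the set of functions $\phi_z=\|z-\cdot\,\|-\|z\|$ with $z\in V$,
so that the horofunctions are the elements of $(\cl\cD)\setminus\cD$. Let $\cA$
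be the set of all the functions $f^*_{E,p}$, with $E=\dball$ now allowed.
Explicitly,
\begin{equation}
\label{eq:explicit}
f^*_{E,p}(x)=\max_{y\in E}\pair{y}{x-p}-\max_{y\in E}\pair{y}{-p}.
\end{equation}
Thus $f^*_{\dball,p}=\phi_p$. By (F1) and (F3), the transform of $f^*_{E,p}$ is
$f_{E,p}$, which determines~$E$. Hence the functions listed in
Theorem~\ref{thm:one} are those in $\cA\setminus\cD$.

Let $\cL$ be the set of convex functions $h:V\to\R$ such that $h(0)=0$ and
\[
\Delta_h(x,z):=\|z-x\|+h(z)-h(x)\ge0\qquad\text{for all $x,z\in V$}.
\]
This set is closed, and it contains $\cA$ by~\eqref{eq:norm}
and~\eqref{eq:explicit}, so it also contains $\cl\cD$. Its members are
equi-Lipschitz, so within $\cL$ convergence on a dense set implies locally
uniform convergence. For $h\in\cL$ we have $\inf h^*=-h(0)=0$. Also
$\dom h^*\subset\dball$, because $h\le\phi_0$ gives
$h^*\ge\phi_0^*=I_{\dball}$.

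\begin{lemma}
\label{lem:affine}
A function $h\in\cL$ belongs to $\cA$ if and only if
\begin{equation}
\label{eq:affine}
\sum_i\lambda_ih^*(y_i)\le h^*\Big(\sum_i\lambda_iy_i\Big)
\end{equation}
for all finite families of points $y_i\in\dball$ and weights $\lambda_i>0$ of
sum $1$.
\end{lemma}

\begin{proof}
Suppose that $h^*=f_{E,p}$. If the right side of~\eqref{eq:affine} is finite,
then every $y_i$ lies in the extreme set $E$, and equality holds. Conversely,
\eqref{eq:affine} shows that the convex set $E:=\dom h^*$ is extreme and that
the convex function $h^*$ is affine on it. Since $\inf h^*=0$, we get
$h^*=f_{E,p}$ for some $p$, and so $h=f^*_{E,p}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}

The number $\Delta_h(x,z)$ is small when $h$ falls from $x$ to $z$ by almost
the full distance. We consider the condition that any finitely many points
have such a descent to a common point:
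\begin{equation}
\label{eq:common}
\inf_{z\in V}\,\max_{x\in S}\Delta_h(x,z)=0
\qquad\text{for every non-empty finite $S\subset V$}.
\end{equation}

\begin{lemma}
\label{lem:metric}
A function $h\in\cL$ is a Busemann point if and only if it
satisfies~\eqref{eq:common} and is not in $\cD$.
\end{lemma}

\begin{proof}
Both directions use the identity
\begin{equation}
\label{eq:identity}
\Delta_h(x,z)-\Delta_h(0,z)=\phi_z(x)-h(x).
\end{equation}

Let $h$ be the limit of an almost-geodesic $\gamma$, and put $o:=\gamma(0)$.
Comparing \eqref{eq:almost} for the pairs $(s,t)$ and $(t,t)$, we find that,
for large $s\le t$,
\[
\|\gamma(s)-o\|+\phi_{\gamma(t)}(\gamma(s))-\phi_{\gamma(t)}(o)<2\epsilon.
\]
As $t\to\infty$, the left side tends to $\Delta_h(o,\gamma(s))$. Hence
$\Delta_h(o,\gamma(s))\to0$ as $s\to\infty$. By~\eqref{eq:identity}, the same
is true with $0$ in place of $o$, and then with any $x\in V$. This
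gives~\eqref{eq:common}. Moreover $h(\gamma(s))\to-\infty$, since
$\|\gamma(s)-o\|\to\infty$. Every function in $\cD$ is bounded below, so
$h\notin\cD$.

Conversely, let $h\notin\cD$ satisfy~\eqref{eq:common}, and let
$x_1,x_2,\dots$ be dense in $V$. Starting from $z_0:=0$, choose points $z_n$
successively so that
\[
\Delta_h(x,z_n)<1/n
\qquad\text{for all $x\in\{x_1,\dots,x_n,z_0,\dots,z_{n-1}\}$}.
\]
Then $\phi_{z_n}\to h$ by~\eqref{eq:identity}. A cluster point $z$ of $(z_n)$
would give $h=\phi_z$, so $\|z_n\|\to\infty$. For $0<m<n$,
\[
0\le\|z_m\|+\|z_n-z_m\|-\|z_n\|
=\Delta_h(0,z_m)+\Delta_h(z_m,z_n)-\Delta_h(0,z_n)<2/m.
\]
Pass to a subsequence that starts at $z_0$ and has strictly increasing norms.
Then $\gamma(\|z_n\|):=z_n$ defines an almost-geodesic with limit $h$.
\end{proof}

\begin{lemma}
\label{lem:minimax}
A function $h\in\cL$ satisfies~\eqref{eq:common} if and only if $h\in\cA$.
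\end{lemma}

\begin{proof}
Take points $x_1,\dots,x_k\in V$ and weights $\lambda_i>0$ of sum $1$. For
$y=(y_1,\dots,y_k)$ in $Y:=(\dball)^k$, write $\bar y:=\sum_i\lambda_iy_i$.
By~\eqref{eq:norm},
\[
\sum_i\lambda_i\Delta_h(x_i,z)
=\max_{y\in Y}\Big[\sum_i\lambda_i\big(\pair{y_i}{x_i}-h(x_i)\big)
+h(z)-\pair{\bar y}{z}\Big].
\]
The expression in brackets is convex in $z$ and affine in $y$, so (F5) gives
\[
\inf_{z\in V}\sum_i\lambda_i\Delta_h(x_i,z)
=\sup_{y\in Y}\Big[\sum_i\lambda_i\big(\pair{y_i}{x_i}-h(x_i)\big)
-h^*(\bar y)\Big].
\]
As $\Delta_h\ge0$, condition~\eqref{eq:common} says that the left side is at
most $0$ for every choice of points and weights. It is therefore equivalent to
\[
\sum_i\lambda_i\big(\pair{y_i}{x_i}-h(x_i)\big)\le h^*(\bar y)
\qquad\text{for all choices of $k$, $\lambda_i$, $x_i$ and $y_i$}.
\]
On taking the supremum over each $x_i$, this becomes the condition of
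Lemma~\ref{lem:affine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The set $\cL$ contains $\cA$ and all the Busemann points. By
Lemmas~\ref{lem:metric} and~\ref{lem:minimax}, the Busemann points are
therefore the elements of $\cA\setminus\cD$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}

The following lemma requires no hypothesis on the dual ball.

\begin{lemma}
\label{lem:projection}
Let $h\in\cl\cD$, $p\in V$ and $y\in\partial h(p)$. Then some limit $E$ of
extreme sets of $\dball$ satisfies $y\in E\subset\partial h(p)$.
\end{lemma}

\begin{proof}
Identify $V^*$ with $V$ by means of an inner product, and write
$h=\lim\phi_{z_n}$. Let $y_n$ be the point of $\dball$ nearest to $y+p-z_n$ in
the Euclidean distance, and set $p_n:=y+p-y_n$. Then
$p_n-z_n=(y+p-z_n)-y_n$ is an outer normal to $\dball$ at $y_n$. In other
words, $y_n$ belongs to the extreme set $E_n$ of maximisers of
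$\pair{\cdot}{p_n-z_n}$ on $\dball$. For $w\in E_n$ and $x\in V$,
formula~\eqref{eq:norm} gives
\begin{equation}
\label{eq:subgradient}
\phi_{z_n}(x)-\phi_{z_n}(p_n)
\ge\pair{w}{x-z_n}-\pair{w}{p_n-z_n}=\pair{w}{x-p_n}.
\end{equation}

By (F4), we may pass to a subsequence along which $E_n\to E$ and
$y_n\to y'\in E$. Then $p_n\to p':=y+p-y'$, and in the
limit~\eqref{eq:subgradient} yields $E\subset\partial h(p')$. In particular,
\[
\pair{y}{p'-p}\le h(p')-h(p)\le\pair{y'}{p'-p}.
\]
Since $p'-p=y-y'$, it follows that $\pair{y-y'}{y-y'}\le0$. So $y'=y$ and
$p'=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that the family of extreme sets is closed, and let $h$ be a
horofunction. By (F2), there are $y$ in the relative interior of $\dom h^*$ and
$p\in V$ with $y\in\partial h(p)$. The set $E$ of Lemma~\ref{lem:projection} is
extreme by hypothesis and contains $y$, so it contains $\dom h^*$ by (F3). On
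$E$ we have $h^*=\pair{\cdot}{p}-h(p)$, because $E\subset\partial h(p)$. As
$\inf h^*=0$, this means that $h^*=f_{E,p}$. Thus $h\in\cA\setminus\cD$, and
$h$ is a Busemann point by Theorem~\ref{thm:one}.

Now suppose that every horofunction is a Busemann point. Then $\cA=\cl\cD$ by
Theorem~\ref{thm:one}, so $\cA$ is closed. Let extreme sets $E_n$ converge to
a set $E$, which is non-empty, compact and convex by (F4). The functions
$f^*_{E_n,0}=\max_{y\in E_n}\pair{y}{\cdot}$ converge to
$\max_{y\in E}\pair{y}{\cdot}=I_E^*$. Hence $I_E^*=f^*_{E',p}$ for some extreme
set $E'$ and some $p$. Taking transforms and comparing domains, we get $E=E'$.
\end{proof}

\section{Examples}

In these examples $V^*$ is identified with $V$ by the standard inner product.

\begin{example}
Condition~\eqref{eq:common} gives a quick check of Walsh's answer to Rieffel's
question~\cite[Section~5]{walsh}. His norm on $\R^3$ is
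\[
\|(a,b,c)\|:=\max\big(|a|+|c|,\sqrt{a^2+b^2}\big).
\]
For $z_n:=(n^3,n^2,0)$ we have $\|z_n-(a,b,c)\|=n^3+n/2-a+o(1)$, so
$h(a,b,c):=-a$ is a horofunction. With $x_\pm:=(0,0,\pm1)$, every $z=(a,b,c)$
satisfies
\[
\Delta_h(x_+,z)+\Delta_h(x_-,z)\ge|c-1|+|c+1|\ge2.
\]
Hence $h$ is not a Busemann point. The limit set of
Lemma~\ref{lem:projection} consists here of the single point $(-1,0,0)$, which
lies midway between the points $(-1,0,\pm1)$ of $\dball$.
\end{example}

\begin{example}
The shift from $p$ to $p_n$ in Lemma~\ref{lem:projection} cannot be omitted.
Give $\R^2$ the $\ell_1$ norm, so that $\dball=[-1,1]^2$, and let
$z_n:=(n,1/n)$. The limit is $h(a,b)=-a+|b|$, which has the subgradient
$y=(-1,0)$ at $p=0$. The only maximiser of $\pair{\cdot}{p-z_n}$ on $\dball$ is
the vertex $(-1,-1)$, which stays away from $y$. The projection gives instead
$p_n=(0,1/n)$, and $E_n$ is then the whole edge
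$\{-1\}\times[-1,1]=\dom h^*$.
\end{example}

\end{document}
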